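\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\begin{frontmatter}
\title{Triangular recurrences, generalized sine functions, and the classification of double-angle formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The generalized sine functions $\sin_{p,q}$, which include the eigenfunctions of the one-dimensional $p$-Laplacian, are known to have double-angle formulas for a few special pairs $(p,q)$. The problem of finding all such pairs with $p,q>1$ is solved. The function $\sin_{p,q}^q$ is a characteristic curve of a recurrence of Graham--Knuth--Patashnik type, and is governed by three exponents on which the group $S_3$ acts. A double-angle formula exists for exactly fourteen pairs, which come from five orbits. For every other pair, rational or not, there is no formula even if exponentials, logarithms, quadratures, and elliptic functions are allowed. More strongly, no function $\sin_{p,q}(\lambda x+c)$ can then be expressed in closed form through $x$ and finitely many such functions with other positive values of $\lambda$. In particular, when $p\neq2$ the function $\sin_p$ has neither a double-angle nor an addition formula, and the Dirichlet eigenfunctions of the $p$-Laplacian on an interval are algebraically independent.
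\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

\subsection{Notation}
\label{subsec:notation}

For real $p,q>1$, inverting the integral
\begin{equation}
\label{eq:sindef}
x=\int_0^y(1-\tau^q)^{-1/p}\,\dd\tau,\qquad 0\le y\le1,
\end{equation}
yields the generalized sine function $y=\sin_{p,q}x$. Its derivative is $\cos_{p,q}x$, and the value of (\ref{eq:sindef}) at $y=1$ is $\pi_{p,q}/2$. Only the interval $0<x<\pi_{p,q}/2$, on which these functions are analytic, will be needed. When $p=q$ a single subscript is written. After a periodic extension, the functions $\sin_p(n\pi_px)$, $n\ge1$, are the Dirichlet eigenfunctions of the $p$-Laplacian on $(0,1)$. (See \cite{Drabek99,Lang2011,Lindqvist95}.)

It will be convenient to replace $p,q$ by three \emph{exponents},
\begin{equation}
\label{eq:exponents}
r_0=\frac1q,\qquad r_1=1-\frac1p,\qquad r_\infty=\frac1p-\frac1q .
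\end{equation}
They satisfy $r_0+r_1+r_\infty=1$, with $0<r_0,r_1<1$ and $-1<r_\infty<1$. The exponents will be called \emph{rational} if all three are rational numbers, and \emph{irrational} otherwise. Three functions are attached to them:
\begin{equation}
\label{eq:wIA}
\begin{gathered}
w(s)=s^{r_0-1}(1-s)^{r_1-1},\qquad I(s)=\int_0^s w(\tau)\,\dd\tau,\\
A(s)=-\frac{w'(s)}{w(s)}=\frac{1-r_0}{s}+\frac{1-r_1}{s-1}.
\end{gathered}
\end{equation}
The first two are positive on $(0,1)$ and multivalued on $\CC\setminus\{0,1\}$. The beta value $I(1)$ will be denoted by $B$.

The term `closed form' will have the following broad meaning. Let $k$ be a differential field of meromorphic functions on a disc in the $z$-plane, with $\CC(z)\subset k$. A function \emph{has a closed form over} $k$ if, after the disc is shrunk, it lies in the top field of a tower
\begin{equation}
\label{eq:tower}
k=K_0\subset K_1\subset\dots\subset K_m,\qquad K_{j+1}=K_j(\theta,\theta'),
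\end{equation}
of fields of meromorphic functions. At each step, $\theta$ is either algebraic over $K_j$ or satisfies one of
\begin{equation}
\label{eq:steps}
\theta'=a,\qquad \theta'=a\theta,\qquad (\theta')^2=a^2(4\theta^3-\gamma_2\theta-\gamma_3),
\end{equation}
where $a\in K_j$ and the constants $\gamma_2,\gamma_3$ obey $\gamma_2^3\neq27\gamma_3^2$. So a closed form may contain roots of algebraic equations, arbitrary powers, exponentials, logarithms, indefinite integrals, and elliptic functions, nested to any finite depth. A closed form \emph{in terms of} $z$ and given functions is one over the differential field that they generate over $\CC$.

\subsection{Context and overview}
\label{subsec:overview}

The identity $\sin2x=2\sin x\cos x$ has a classical counterpart for the lemniscatic sine, namely
\begin{equation}
\label{eq:fagnano}
\sin_{2,4}2x=\frac{2\sin_{2,4}x\,\cos_{2,4}x}{1+\sin_{2,4}^4x}.
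\end{equation}
Dixon's elliptic functions \cite{Dixon1890} supply one for $(p,q)=(3/2,3)$, and the case $(2,3)$ was treated by Cox and Shurman \cite{Cox2005}. Edmunds, Gurka, and Lang \cite{Edmunds2012} found that
\begin{equation}
\label{eq:egl}
\sin_{4/3,4}2x=\frac{2\sin_{4/3,4}x\,\cos_{4/3,4}^{1/3}x}{\bigl(1+4\sin_{4/3,4}^4x\,\cos_{4/3,4}^{4/3}x\bigr)^{1/2}} .
\end{equation}
Further pairs have been added, a few at a time, by Takeuchi \cite{Takeuchi2016,Takeuchi2021}, Sato and Takeuchi \cite{Sato2020}, and Miyakawa and Takeuchi \cite{Miyakawa2021,Miyakawa2022}. All these results are constructive. The problem they leave open is to determine which pairs $(p,q)$ have a double-angle formula. It seems not to have been decided even whether $\sin_p$ has one for some $p\neq2$.

The problem is solved here. It will be shown that \emph{$\sin_{p,q}2x$ has a closed form in terms of $x$ and $\sin_{p,q}x$ if and only if $(r_0,r_1,r_\infty)$ is a permutation of one of}
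\begin{equation}
\label{eq:five}
\left(\tfrac12,\tfrac12,0\right),\quad
\left(\tfrac13,\tfrac13,\tfrac13\right),\quad
\left(\tfrac12,\tfrac14,\tfrac14\right),\quad
\left(\tfrac12,\tfrac13,\tfrac16\right),\quad
\left(\tfrac23,\tfrac16,\tfrac16\right).
\end{equation}
(See Theorem~\ref{thm:double}.) Such exponents will be called \emph{exceptional}. They correspond to the fourteen pairs in Table~\ref{tab:1}. That these pairs have formulas is essentially known, and the new assertion is that no others do. It is a consequence of an independence theorem (Theorem~\ref{thm:sines}), which also excludes multiple-angle formulas, Chebyshev-type recurrences, and addition formulas.

The approach comes from the theory of number triangles. The method of characteristics was applied to the triangular recurrences of Graham, Knuth, and Patashnik (GKP) \cite{Graham94} by Wilf \cite{Wilf2004} and by Barbero~G., Salas, and Villase\~nor \cite{Barbero2014}. Maier \cite{Maier2023} reduced it to the inversion of one hypergeometric function, which is essentially $I$. He showed that the characteristics depend only on three exponents with unit sum, and that a group $S_3$ of transformations permutes these. (A larger symmetry group was found by Salas and Sokal \cite{Salas2021}.) The same characteristics turn out to be the functions $\sin_{p,q}^q$. Whatever the exponents, they satisfy the algebraic differential equation
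\begin{equation}
\label{eq:ode}
y''=A(y)\,(y')^2 ,
\end{equation}
which is invariant under all affine changes of the independent variable. This has two uses. It converts any closed form into an algebraic function $\phi$ that satisfies
\begin{equation}
\label{eq:similarity}
I(\phi(s))=\lambda I(s)+c .
\end{equation}
And the three exponents then control the ramification of $\phi$, so tightly that $|\lambda|=1$ unless they are exceptional.

Several general theories are close to the problem. Weierstrass's theorem on algebraic addition theorems concerns identities in two variables, and does not cover a relation between the values at $x$ and $2x$ alone. Ritt \cite{Ritt22} classified the periodic meromorphic functions with a rational multiplication theorem, but $\sin_{p,q}$ is in general multivalued, and formulas such as (\ref{eq:egl}) are not rational. When $p,q$ are rational, $\sin_{p,q}$ satisfies an autonomous algebraic equation of the first order. The solutions of such equations have been studied by Rosenlicht \cite{Rosenlicht74}, Hrushovski and Itai \cite{Hrushovski2003}, and Noordman, van der Put, and Top \cite{Noordman2022}, whose results offer another route to the reduction step in that case. They do not apply to irrational exponents. Two classical devices are borrowed below. One is the use of commuting derivations, from differential Galois theory \cite{Kolchin53}. The other is the Galois conjugation of periods on quotients of Fermat curves, as in Rohrlich's appendix to \cite{Gross78}.

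Section~\ref{sec:char} identifies the generalized sines as characteristics and disposes of the exceptional cases. Equation (\ref{eq:similarity}) is analyzed in Section~\ref{sec:sim}. Closed forms are reduced to algebraic relations in Section~\ref{sec:closed}, and algebraic relations are ruled out in Section~\ref{sec:indep}. The consequences for generalized trigonometric functions and GKP triangles are drawn in Section~\ref{sec:formulas}.

\section{Characteristic curves}
\label{sec:char}

\subsection{Generalized sines as characteristics}

Let $g_0,g_1\in\CC$. In the parametrization of \cite[\S3.1]{Maier2023}, the GKP triangle with exponents $r_0,r_1,r_\infty$ is the solution of
\begin{equation}
\label{eq:gkp}
T_{n+1,k+1}=[-r_0n+k+1+g_0]\,T_{n,k+1}+[(r_0+r_1)n-k-g_0-g_1]\,T_{n,k}
\end{equation}
with $T_{0,0}=1$, and $T_{n,k}=0$ unless $0\le k\le n$. Its generating function is $G(t,z)=\sum_{n,k}T_{n,k}t^kz^n/n!$. Because
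\[
I(s)=r_0^{-1}s^{r_0}(1-s)^{r_1}\,{}_2F_1(r_0+r_1,1;1+r_0\mid s),
\]
the solution by characteristics can be stated as follows.

\begin{theorem}[{\cite[\S3.2]{Maier2023}}]
\label{thm:maier}
For $0<t<1$ and $z$ near $0$,
\begin{equation}
\label{eq:egf}
G(t,z)=\Bigl(\frac st\Bigr)^{g_0}\Bigl(\frac{1-s}{1-t}\Bigr)^{g_1},\qquad
I(s)=I(t)+t^{r_0}(1-t)^{r_1}z ,
\end{equation}
where the second equation defines $s=s(t,z)$, with $s(t,0)=t$.
\end{theorem}

(In \cite{Maier2023} this is stated for small $t$. It extends to $0<t<1$ because the Taylor coefficients in $z$ of both sides are analytic in $t$.)

\begin{definition}
A \emph{characteristic} is a nonconstant holomorphic solution $y=y(z)$ of (\ref{eq:ode}) on a disc, omitting the values $0,1$. As (\ref{eq:ode}) says that $w(y)y'$ is constant, one has $I(y)=\lambda z+c$ with $\lambda\neq0$. The number $|\lambda|$ is the \emph{speed} of $y$.
\end{definition}

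The speed does not depend on the branch of $I$, because any two branches of $w$ differ by a factor of modulus $1$. By (\ref{eq:egf}), each function $z\mapsto s(t,z)$ is a characteristic. Also, the substitution $s=y^q$ in (\ref{eq:sindef}) gives
\begin{equation}
\label{eq:sinchar}
I\bigl(\sin_{p,q}^qx\bigr)=qx .
\end{equation}
So for $\lambda>0$, the function $\sin_{p,q}^q(\lambda x+c)$ is a characteristic of speed $q\lambda$.

The group $S_3$ acts by permuting the points $0,1,\infty$. By substitution, if $y$ is a characteristic for $(r_0,r_1,r_\infty)$, then $1-y$ is one for $(r_1,r_0,r_\infty)$ and $1/y$ is one for $(r_\infty,r_1,r_0)$, with the same speed. This is why the answer (\ref{eq:five}) depends only on the unordered triple. In particular, the pairs in the third row of Table~\ref{tab:1} show that (\ref{eq:fagnano}) and (\ref{eq:egl}) belong to the same orbit.

The following fact will be needed twice.

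\begin{lemma}
\label{lem:P}
Let $h\in\CC$, and let $P=P(s)$ be a nonzero algebraic function satisfying $P'-AP=-h$. Then $h=0$, the product $wP$ is constant, and the exponents are rational.
\end{lemma}
\begin{proof}
The equation says that $wP=-hI+c$ for a constant $c$. Continuation around $s=0$ multiplies $I$ by $\ee^{2\pi\ii r_0}$, and continuation around $s=1$ multiplies $I-B$ by $\ee^{2\pi\ii r_1}$. These are nontrivial rotations with distinct centers. Hence continuation along the commutator of the two loops fixes $w$ and adds a nonzero constant to $I$. If this loop is traversed repeatedly, $wP$ runs through only finitely many branches. So $h=0$ and $w=c/P$ is algebraic, which forces $r_0,r_1\in\QQ$.
\end{proof}

\subsection{The exceptional cases}

Suppose that the exponents are rational, with least common denominator $N$, and let $\zeta=\ee^{2\pi\ii/N}$. Let $X$ be the compact Riemann surface of $v=s^{r_0}(1-s)^{r_1}$, which is an $N$-sheeted cover of the $s$-sphere. Let $X^\circ$ be $X$ with the poles of $s$ removed. For each integer $h$ prime to $N$, define a meromorphic differential on $X$ by
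\begin{equation}
\label{eq:omegah}
\omega_h=v^h\,s^{-\lfloor hr_0\rfloor-1}(1-s)^{-\lfloor hr_1\rfloor-1}\,\dd s
=s^{\{hr_0\}-1}(1-s)^{\{hr_1\}-1}\,\dd s ,
\end{equation}
where braces signify the fractional part. Thus $\omega_1=w(s)\,\dd s$. The automorphism $\zeta\mapsto\zeta^h$ of $\QQ(\zeta)$ will be written $\xi\mapsto\xi^{(h)}$.

\begin{lemma}
\label{lem:periods}
{\rm(i)} The differential $\omega_h$ is holomorphic on $X^\circ$. On $X$, it has at most simple poles if $\{hr_0\}+\{hr_1\}\le1$, and no poles if this inequality is strict.

{\rm(ii)} For each cycle $\gamma$ on $X^\circ$ there is an element $\Pi(\gamma)\in\ZZ[\zeta]$ such that for all $h$ prime to $N$,
\begin{equation}
\label{eq:periods}
\int_\gamma\omega_h=B_h\,\Pi(\gamma)^{(h)} ,
\end{equation}
where $B_h>0$ is the integral over $(0,1)$ of the last expression in {\rm(\ref{eq:omegah})}.
\end{lemma}
\begin{proof}
Neither $hr_0$ nor $hr_1$ is an integer. So (i) follows from the local exponents of $\omega_h$ over $0,1,\infty$, which are $\{hr_0\}$, $\{hr_1\}$, and $1-\{hr_0\}-\{hr_1\}$.

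The cover $X^\circ\to\CC$ is unbranched away from $0$ and $1$, so $X^\circ$ deformation retracts onto the preimage of $[0,1]$. This is a graph with $N$ edges $\epsilon_0,\dots,\epsilon_{N-1}$, where $v=\zeta^k|v|$ on $\epsilon_k$. The integral of $\omega_h$ over $\epsilon_k$ is $\zeta^{hk}B_h$. If $\gamma$ is homologous to $\sum n_k\epsilon_k$, one can take $\Pi(\gamma)=\sum n_k\zeta^k$.
\end{proof}

By listing the partitions of $3$, $4$, and $6$ into three parts, one sees that the exponents are exceptional if and only if they are rational and
\begin{equation}
\label{eq:exc}
r_\infty=0,\ N=2,\qquad\text{or}\qquad r_\infty>0,\ N\in\{3,4,6\}.
\end{equation}

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcl}
orbit of exponents & $N$ & pairs $(p,q)$\\
\hline
$(\frac12,\frac12,0)$ & $2$ & $(2,2)$\\
$(\frac13,\frac13,\frac13)$ & $3$ & $(\frac32,3)$\\
$(\frac12,\frac14,\frac14)$ & $4$ & $(2,4)$, $(\frac43,2)$, $(\frac43,4)$\\
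$(\frac12,\frac13,\frac16)$ & $6$ & $(2,3)$, $(2,6)$, $(\frac32,2)$, $(\frac32,6)$, $(\frac65,2)$, $(\frac65,3)$\\
$(\frac23,\frac16,\frac16)$ & $6$ & $(3,6)$, $(\frac65,\frac32)$, $(\frac65,6)$
\end{tabular}
\end{center}
\caption{The fourteen pairs $(p,q)$ with $p,q>1$ for which the exponents are exceptional, grouped by $S_3$-orbit.}
\label{tab:1}
\end{table}

\begin{proposition}
\label{prop:exc}
Suppose that the exponents are exceptional, and let $S$ be the inverse of $I\colon(0,1)\to(0,B)$. Then for each integer $m\neq0$ and each constant $c$, the function $S(mz+c)$ is algebraic over $\CC(S(z))$, wherever both are defined.
\end{proposition}
\begin{proof}
If $N=2$ then $S(z)=\sin^2(z/2)$, and the claim is clear. Otherwise $\Lambda=B\,\ZZ[\zeta]$ is a lattice in $\CC$. By Lemma~\ref{lem:periods}, $\omega_1$ is holomorphic on $X$ and its periods lie in $\Lambda$. So if $\wp$ is the Weierstrass function of $\Lambda$, then $\wp(I(s))$ is a nonconstant meromorphic function on $X$. Thus $S(z)$ and $\wp(z)$ are algebraically dependent, and so are $S(mz+c)$ and $\wp(mz+c)$. Finally, $\wp(mz+c)$ is algebraic over $\CC(\wp(z))$.
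\end{proof}

\section{Algebraic similarities}
\label{sec:sim}

\begin{definition}
An \emph{algebraic similarity} of ratio $\lambda\neq0$ is a holomorphic germ $\phi$ of an algebraic function, with base point and value outside $\{0,1,\infty\}$, which satisfies (\ref{eq:similarity}) for some constant $c$ and some choice of the two branches of $I$.
\end{definition}

By Proposition~\ref{prop:exc}, similarities of ratio $2$ exist when the exponents are exceptional. The converse is the following theorem. Its proof compares the two degrees of the algebraic curve defined by $\phi$. An area or residue computation gives their ratio in terms of $|\lambda|$, and the exponents force them to be equal.

\begin{theorem}
\label{thm:rigid}
If the exponents are not exceptional, the ratio of every algebraic similarity satisfies $|\lambda|=1$.
\end{theorem}
\begin{proof}
Let $Z$ be a compact connected Riemann surface on which $s_1=s$ and $s_2=\phi(s)$ are meromorphic functions, and let $d_1,d_2$ be their degrees. Write $\omega=w(s)\,\dd s$. Although $\omega$ is multivalued, $|\omega|$ is a single-valued metric on the sphere, flat away from $0,1,\infty$. By analytic continuation of (\ref{eq:similarity}),
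\begin{equation}
\label{eq:metric}
|s_2^*\omega|=|\lambda|\,|s_1^*\omega|\qquad\text{on }Z.
\end{equation}
Put $r(j)=r_j$ for $j=0,1,\infty$, and $r=1$ at all other points of the sphere. Let $e_i(M)$ be the ramification index of $s_i$ at $M\in Z$. In a local coordinate $u$ at $M$, the metric $|s_i^*\omega|$ is asymptotic to a multiple of $|u|^{\rho-1}|\dd u|$, where $\rho=e_i(M)\,r(s_i(M))$. So (\ref{eq:metric}) implies that
\begin{equation}
\label{eq:rho}
\rho(M):=e_1(M)\,r(s_1(M))=e_2(M)\,r(s_2(M)).
\end{equation}
In particular, if $r_\infty\le0$ then $s_1$ and $s_2$ have the same poles, namely the points at which $\rho\le0$.

\smallskip
\emph{Case 1: $r_\infty<0$.} As a Schwarz--Christoffel map, $I$ takes the upper half-plane onto a region bounded by the segment $[0,B]$ and two rays. Its interior angles at $0$ and $B$ are $\pi r_0$ and $\pi r_1$, and their sum exceeds $\pi$. When extended backward, the rays meet at a point $I_\infty$. The region is therefore a sector with apex $I_\infty$ and angle $\pi|r_\infty|$, from which a triangle of area $\Delta>0$ has been removed.

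Near $s=\infty$, the function $J=I-I_\infty$ equals $s^{|r_\infty|}$ times a nonvanishing holomorphic function of $1/s$, so $|J|$ is single-valued there. For large $R$, delete from the sphere the neighborhood of $\infty$ on which $|J|>R$. What remains has $|\omega|$-area
\begin{equation}
\label{eq:area}
\mathcal A(R)=\pi|r_\infty|R^2-2\Delta .
\end{equation}
Let $Z_i(R)\subset Z$ be its preimage under $s_i$.

Near a common pole $M$, put $J_i=J\circ s_i$. Each $J_i$ is $u^{\rho(M)}$ times a nonvanishing holomorphic function. By (\ref{eq:metric}), $J_2=\lambda_MJ_1+c_M$ for constants with $|\lambda_M|=|\lambda|$. Hence near $M$, the sets $Z_2(|\lambda|R)$ and $Z_1(R)$ are given respectively by
\[
|J_2|\le|\lambda|R\qquad\text{and}\qquad|J_2-c_M|\le|\lambda|R .
\]
If $\rho(M)\notin\ZZ$, continuation around $M$ shows that $c_M=0$, and the two conditions agree. If $\rho(M)\in\ZZ$, then $J_2$ is a $|\rho(M)|$-sheeted cover of a neighborhood of $\infty$. The two conditions describe discs of equal radius in the $J_2$-plane, and both discs contain the complement of that neighborhood when $R$ is large.

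In either event, $Z_2(|\lambda|R)$ and $Z_1(R)$ have the same area in the metric $|s_2^*\omega|$. That is,
\[
d_2\,\mathcal A(|\lambda|R)=|\lambda|^2d_1\,\mathcal A(R)
\]
for all large $R$. By (\ref{eq:area}), the coefficients of $R^2$ give $d_2=d_1$, and the constant terms give $d_2=|\lambda|^2d_1$. So $|\lambda|=1$.

\smallskip
\emph{Case 2: $r_\infty\ge0$.} If $r_\infty>0$, the sphere has finite $|\omega|$-area, and integrating the square of (\ref{eq:metric}) yields $d_2=|\lambda|^2d_1$. If $r_\infty=0$, then $|s_i^*\omega|\sim e_i(M)\,|\dd u|/|u|$ at each common pole $M$. Then $e_2(M)=|\lambda|e_1(M)$, and summing over the poles yields $d_2=|\lambda|d_1$. So it suffices to prove that $d_1=d_2$.

Suppose that the exponents are irrational. Sum (\ref{eq:rho}) over the finitely many points at which $\rho$ is irrational. For both $i=1$ and $i=2$, the result is
\[
\sum_{\rho(M)\notin\QQ}\rho(M)=d_i\sum_{r_j\notin\QQ}r_j .
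\]
The sum on the right is positive, so $d_1=d_2$.

Suppose that the exponents are rational. There is an $h$ prime to $N$ such that
\begin{equation}
\label{eq:h}
h\not\equiv1\pmod N,\qquad \{hr_0\}+\{hr_1\}\le1 .
\end{equation}
Indeed, if $r_\infty=0$ then $N\ge3$ by (\ref{eq:exc}), and $h=-1$ will do. If $r_\infty>0$ then $N\ge3$ and $N\notin\{3,4,6\}$, so there is an $h\not\equiv\pm1$ prime to $N$. The sums in (\ref{eq:h}) for $h$ and $-h$ add up to $2$, so one of them is at most $1$.

After passing to a finite cover, which does not alter $d_2/d_1$, one can assume that $s_i=s\circ\pi_i$ for holomorphic maps $\pi_1,\pi_2\colon Z\to X$ with
\begin{equation}
\label{eq:pull1}
\pi_2^*\omega_1=\lambda\,\pi_1^*\omega_1 .
\end{equation}
Let $Z^\circ$ be the complement of the poles of $s_1$ and $s_2$. By (\ref{eq:periods}) and (\ref{eq:pull1}), every cycle $\gamma$ on $Z^\circ$ satisfies $\Pi(\pi_2\gamma)=\lambda\,\Pi(\pi_1\gamma)$.

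A differential on $Z$ with at most simple poles must vanish if all its periods on $Z^\circ$ do, because it is then the differential of a meromorphic function with no poles. Applying this to $\pi_1^*\omega_1$ shows that $\Pi(\pi_1\gamma)\neq0$ for some $\gamma$. Hence $\lambda\in\QQ(\zeta)$, and the relation between the periods can be conjugated:
\[
\Pi(\pi_2\gamma)^{(h)}=\lambda^{(h)}\,\Pi(\pi_1\gamma)^{(h)} .
\]
So all periods of $\pi_2^*\omega_h-\lambda^{(h)}\pi_1^*\omega_h$ on $Z^\circ$ vanish. By (\ref{eq:h}) and Lemma~\ref{lem:periods}(i) this differential has at most simple poles, and therefore
\begin{equation}
\label{eq:pullh}
\pi_2^*\omega_h=\lambda^{(h)}\,\pi_1^*\omega_h .
\end{equation}
The quotient
\[
f=\omega_h/\omega_1=s^{\{hr_0\}-r_0}(1-s)^{\{hr_1\}-r_1}
\]
is a meromorphic function on $X$. It is nonconstant because $h\not\equiv1\pmod N$. Dividing (\ref{eq:pullh}) by (\ref{eq:pull1}) gives $f\circ\pi_2=(\lambda^{(h)}/\lambda)\,f\circ\pi_1$. It follows that $\pi_1$ and $\pi_2$ have the same degree, so $d_1=d_2$.
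\end{proof}

\begin{example}
It is not enough that $I$ be an elliptic or an elementary integral. If $(p,q)=(3,3/2)$, the exponents are $(\frac23,\frac23,-\frac13)$ and $X$ is an elliptic curve. But $\omega_1$ has a double pole, and Case~1 applies. If $(p,q)=(3,3)$, the exponents are $(\frac13,\frac23,0)$ and $I$ is a linear combination of logarithms. Case~2 applies, with $h=-1$ and $f=[s/(1-s)]^{1/3}$.
\end{example}

\section{Closed forms}
\label{sec:closed}

In this section and the next, \emph{the exponents are assumed not to be exceptional}. The derivation $\dd/\dd z$ is denoted by $D$ or by a prime. All other derivations vanish on $\CC$.

Three standard facts about fields of characteristic zero will be used. A derivation extends uniquely to an algebraic closure. The constants of $D$, in the algebraic closure of a differential field of meromorphic functions containing $\CC$, are the complex numbers. And if $\theta$ is transcendental over a field $K$, an element of $\overline{K(\theta)}$ is annihilated by $\partial/\partial\theta$ if and only if it is algebraic over $K$.

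The first lemma says that a symmetry of the ambient field can move a characteristic only by an affine change of $z$.

\begin{lemma}
\label{lem:affine}
Let $F$ be the algebraic closure of a differential field of meromorphic functions that contains $\CC(z)$ and a characteristic $y$. Let $\delta$ be a derivation of $F$ that commutes with $D$. Then $\delta y=\kappa y'$, where $\kappa=\alpha z+\beta$ with $\alpha,\beta\in\CC$, and
\begin{equation}
\label{eq:delta2}
\delta^2y=A(y)(\delta y)^2+(\delta\kappa+\alpha\kappa)\,y' .
\end{equation}
\end{lemma}
\begin{proof}
Put $\kappa=\delta y/y'$. Applying $\delta$ and $D$ to (\ref{eq:ode}) gives respectively
\[
(\kappa y')''=\kappa A'(y)(y')^3+2A(y)y'(\kappa y')',\qquad
y'''=A'(y)(y')^3+2A(y)y'y'' .
\]
Subtract $\kappa$ times the second equation from the first and use (\ref{eq:ode}). What remains is $\kappa''y'=0$, so $\kappa=\alpha z+\beta$. Then $\delta^2y=(\delta\kappa)y'+\kappa(\kappa y')'$, which is (\ref{eq:delta2}).
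\end{proof}

The second lemma is where Theorem~\ref{thm:rigid} enters.

\begin{lemma}
\label{lem:group}
Let $K\supset\CC$ be a field, and let $\theta$ be transcendental over $K$. Let $\delta$ be a derivation of $\overline{K(\theta)}$ that vanishes on $K$ and satisfies
\begin{equation}
\label{eq:three}
\delta\theta=1,\qquad\delta\theta=\theta,\qquad\text{or}\qquad(\delta\theta)^2=4\theta^3-\gamma_2\theta-\gamma_3,
\end{equation}
with $\gamma_2,\gamma_3$ as in {\rm(\ref{eq:steps})}. Suppose that $y\in\overline{K(\theta)}\setminus\{0,1\}$ satisfies
\begin{equation}
\label{eq:alpha}
\delta^2y=A(y)(\delta y)^2+\alpha\,\delta y
\end{equation}
for some $\alpha\in\CC$. Then $\delta y=0$.
\end{lemma}
\begin{proof}
Suppose that $\delta y\neq0$. One can first reduce to the case $K=\CC$. Let $L_0=\QQ(r_0,r_1,\alpha,\gamma_2,\gamma_3)$, and let $L\subset K$ be a finitely generated extension of $L_0$ such that $y$ is algebraic over $L(\theta)$. There is an embedding $L\to\CC$ that fixes $L_0$. It extends to an embedding $\overline{L(\theta)}\to\overline{\CC(\theta)}$ that fixes $\theta$ and commutes with $\partial/\partial\theta$. This preserves (\ref{eq:three}), (\ref{eq:alpha}), and the condition $\delta y\neq0$.

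So let $y$ be a nonconstant complex algebraic function of $\theta$. Put $\theta=u$, $\ee^u$, or $\wp(u)$, so that locally $\delta=\dd/\dd u$. Choose a point $u_0$ near which $y(u)$ is holomorphic and injective and omits $0,1$. Equation (\ref{eq:alpha}) says that $\delta^2I(y)=\alpha\,\delta I(y)$. Hence
\[
I(y)=au+b\quad(\alpha=0),\qquad\text{or}\qquad I(y)=a\,\ee^{\alpha u}+b\quad(\alpha\neq0),
\]
with $a\neq0$. In the first case let $m(u)=2u-u_0$. In the second let $m(u)=u+\epsilon$, where $\epsilon$ is small and $\operatorname{Re}(\alpha\epsilon)\neq0$.

For each of the three choices of $\theta$, the function $\theta(m(u))$ is algebraic over $\CC(\theta(u))$. So $y(m(u))=\phi(y(u))$ for an algebraic germ $\phi$. This germ is a similarity of ratio $2$ or $\ee^{\alpha\epsilon}$, which contradicts Theorem~\ref{thm:rigid}.
\end{proof}

\begin{theorem}
\label{thm:descent}
If a characteristic $y$ has a closed form over a differential field $k\supset\CC(z)$, then $y$ is algebraic over $k$.
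\end{theorem}
\begin{proof}
Consider one step of the tower (\ref{eq:tower}). It suffices to show that if $y$ is algebraic over $K_{j+1}$, then it is algebraic over $K_j$. One can assume that $\theta$ is transcendental over $K_j$, so that one of the equations (\ref{eq:steps}) holds with $a\neq0$.

Let $\delta$ be the derivation of $F=\overline{K_j(\theta)}$ that vanishes on $K_j$ and has $\delta\theta=\theta'/a$. It satisfies (\ref{eq:three}), so $\delta\theta=\Theta(\theta)$ for an algebraic function $\Theta$ with complex coefficients. The commutator $[D,\delta]$ vanishes on $K_j$. It also vanishes on $\theta$, because $D\delta\theta$ and $\delta D\theta$ both equal $a\,\Theta\,\dd\Theta/\dd\theta$. Hence $\delta$ commutes with $D$ on $F$.

By Lemma~\ref{lem:affine}, $\delta y=\kappa y'$ with $\kappa\in\CC(z)\subset K_j$. So $\delta\kappa=0$, and (\ref{eq:delta2}) reduces to (\ref{eq:alpha}). By Lemma~\ref{lem:group}, $\delta y=0$, and $y$ is algebraic over $K_j$.
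\end{proof}

\section{Independence of characteristics}
\label{sec:indep}

If the exponents are rational, any characteristic satisfies $y'=\lambda/w(y)$, so $y'$ is algebraic over $\CC(y)$. If they are irrational, no relation of this kind exists, even with variable coefficients.

\begin{lemma}
\label{lem:generic}
Suppose that the exponents are irrational, and that a characteristic $y$ is transcendental over a differential field $k\supset\CC(z)$ of meromorphic functions. Then $y'$ is transcendental over $k(y)$.
\end{lemma}
\begin{proof}
Suppose that $P=y'$ lies in $F=\overline{k(y)}$. Then $D=\partial+P\,\partial/\partial y$ on $F$, where $\partial$ agrees with $D$ on $k$ and annihilates $y$. The derivations $\partial$ and $\partial/\partial y$ commute, and the latter will be indicated by a subscript.

Equation (\ref{eq:ode}) reads $\partial P+PP_y=AP^2$, where $A=A(y)$. So $h:=\partial P/P$ equals $AP-P_y$. Therefore
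\[
\partial h=A\,\partial P-(\partial P)_y=APh-(Ph)_y=h^2-Ph_y ,
\]
that is, $Dh=h^2$. Thus $h=0$, or $h=-1/(z+c)$ with $c\in\CC$. In either event $h\in k$.

Now $P$ is a nonzero algebraic function of $y$ over $k$, and $P_y-AP=-h$. Embed a finitely generated field containing $h$ and the coefficients of $P$ into $\CC$, fixing $r_0,r_1$, as in the proof of Lemma~\ref{lem:group}. Lemma~\ref{lem:P} then shows that the exponents are rational, which is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:indep}
Let $y_1,\dots,y_n$ be characteristics on a common disc, with pairwise distinct speeds. Then $y_n$ has no closed form over
\[
k=\CC(z,y_1,y_1',\dots,y_{n-1},y_{n-1}').
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:descent}, it suffices to show that $y=y_n$ is transcendental over $k$. This is done by induction on $n\ge1$. By the inductive hypothesis and Lemma~\ref{lem:generic}, a transcendence basis of $k$ over $\CC$ consists of $z$ and the $y_i$ if the exponents are rational, and of $z$, the $y_i$, and the $y_i'$ if they are irrational. Here and below, $1\le i,j<n$.

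The following derivations of $\overline k$ are therefore well defined. The derivation $\partial_z$ sends $z$ to $1$ and annihilates all $y_j,y_j'$. The derivation $\tau_i$ agrees with $D$ on $\CC(y_i,y_i')$, and annihilates $z$ and all $y_j,y_j'$ with $j\neq i$. These derivations commute with one another, and hence with their sum, which is $D$.

Suppose that $y\in\overline k$. Its dependence on the generators will be removed in three steps.

\smallskip
\emph{Step 1: $y$ does not depend on $z$.} Apply Lemma~\ref{lem:affine} with $\delta=\partial_z$, and suppose that $\delta y\neq0$. As $\delta\kappa=\alpha$, dividing (\ref{eq:delta2}) by $\delta y$ gives
\[
\frac{\delta(\delta y)}{\delta y}-(1-r_0)\frac{\delta y}{y}-(1-r_1)\frac{\delta(y-1)}{y-1}=\alpha+\frac{\alpha}{\alpha z+\beta}.
\]
Expand both sides in Puiseux series in $1/z$, treating the other generators as constants. Each logarithmic derivative on the left is $O(1/z)$, so $\alpha=0$. Then (\ref{eq:delta2}) has the form (\ref{eq:alpha}), and Lemma~\ref{lem:group} with $\theta=z$ gives a contradiction.

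Hence $y$ lies in the algebraic closure $F$ of the field generated by the $y_j,y_j'$. This field is stable under $D$ and the $\tau_i$, and it does not contain $z$. By Lemma~\ref{lem:affine}, $\tau_iy/y'$ is an affine function of $z$. As it lies in $F$, it is constant:
\begin{equation}
\label{eq:taui}
\tau_iy=\alpha_iy',\qquad\alpha_i\in\CC .
\end{equation}

\smallskip
\emph{Step 2: $y$ is algebraic over $\CC(y_1,\dots,y_{n-1})$.} This is automatic if the exponents are rational. If they are irrational, let $\sigma_i=y_i'\,\partial/\partial y_i'$. Because
\[
\tau_i=y_i'\frac{\partial}{\partial y_i}+A(y_i)(y_i')^2\frac{\partial}{\partial y_i'},
\]
one has $[\sigma_i,D]=\tau_i$. Hence $\sigma_i+z\tau_i$ commutes with $D$. By Lemma~\ref{lem:affine} and (\ref{eq:taui}), $\sigma_iy/y'$ is an affine function of $z$. It lies in $F$, so it is a constant $\beta_i$. Then
\[
\sigma_i^2y=\beta_i\,\sigma_iDy=\beta_i(D\sigma_iy+\tau_iy)=A(y)(\sigma_iy)^2+\alpha_i\,\sigma_iy .
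\]
Lemma~\ref{lem:group} with $\theta=y_i'$ shows that $\sigma_iy=0$ for every $i$, which proves the claim.

\smallskip
\emph{Step 3: the remaining relation is impossible.} Let $Q(Y,t_1,\dots,t_{n-1})$ be an irreducible polynomial that vanishes at $(y,y_1,\dots,y_{n-1})$. Choose a value of $z$ at which $\partial Q/\partial Y$ is nonzero. Near the corresponding base point, $Q=0$ defines a holomorphic function $Y=\Phi(t_1,\dots,t_{n-1})$, and $y=\Phi(y_1,\dots,y_{n-1})$.

By (\ref{eq:taui}),
\[
\tau_j\tau_iy=\alpha_i\alpha_jy''=A(y)(\tau_iy)(\tau_jy).
\]
If subscripts on $\Phi$ denote partial derivatives and $\delta_{ij}$ is the Kronecker symbol, this says that
\begin{equation}
\label{eq:hessian}
\Phi_{ij}+\delta_{ij}A(t_i)\Phi_i-A(\Phi)\Phi_i\Phi_j=0
\end{equation}
when $t_l=y_l(z)$ for all $l<n$. The left-hand side is a rational function of $\Phi,t_1,\dots,t_{n-1}$, and the $y_l$ are algebraically independent. So (\ref{eq:hessian}) holds identically in $t_1,\dots,t_{n-1}$.

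The left-hand side of (\ref{eq:hessian}), multiplied by $w(\Phi)/[w(t_i)w(t_j)]$, is the second derivative of $I(\Phi)$ with respect to the coordinates $I(t_i)$ and $I(t_j)$. Consequently
\begin{equation}
\label{eq:linear}
I(\Phi)=c+\sum_{i<n}\mu_i\,I(t_i)
\end{equation}
for some constants $c,\mu_i$. They are not all zero among the $\mu_i$, because $y$ is nonconstant. (In particular, this settles the case $n=1$.)

If exactly one $\mu_i$ is nonzero, $\Phi$ is an algebraic similarity of ratio $\mu_i$. But $|\mu_i|$ is the quotient of the speeds of $y_n$ and $y_i$, which is not $1$. This contradicts Theorem~\ref{thm:rigid}.

Otherwise, suppose that $\mu_1\mu_2\neq0$, and freeze $t_3,\dots,t_{n-1}$ at their base values. Let $t_1^0,t_2^0$ be the base values of $t_1,t_2$. Let $\psi_1$ and $\psi_2$ be the local inverses of the algebraic germs $t_1\mapsto\Phi(t_1,t_2^0)$ and $t_2\mapsto\Phi(t_1^0,t_2)$. By (\ref{eq:linear}), $I(\psi_i(s))-I(s)/\mu_i$ is constant for $i=1,2$. Therefore
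\[
\phi(s)=\Phi\bigl(\psi_1(s),\psi_2(s)\bigr)
\]
is an algebraic germ for which $I(\phi(s))-2I(s)$ is constant. This again contradicts Theorem~\ref{thm:rigid}.
\end{proof}

\begin{remark}
The hypothesis on the speeds cannot be dropped. For instance, if $r_0=r_1$ then $y$ and $1-y$ are characteristics with the same speed. On the other hand, the $S_3$-action extends the theorem at once to any non-exceptional real triple with unit sum that has two entries in $(0,1)$, in any positions.
\end{remark}

\section{Generalized trigonometric formulas}
\label{sec:formulas}

In the following, $x$ ranges over an open interval on which every argument of $\sin_{p,q}$ lies in $(0,\pi_{p,q}/2)$. The functions are continued to a small disc about a point of this interval.

\begin{theorem}
\label{thm:sines}
Let $p,q>1$, with $(p,q)$ not in Table~{\rm\ref{tab:1}}. Let $\lambda_1,\dots,\lambda_n$ be distinct positive numbers and let $c_1,\dots,c_n$ be real. Then none of the functions
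\[
S_i(x)=\sin_{p,q}(\lambda_ix+c_i),\qquad 1\le i\le n,
\]
has a closed form in terms of $x$ and the other $n-1$ functions. In particular, $S_1,\dots,S_n$ are algebraically independent over $\CC(x)$.
\end{theorem}
\begin{proof}
By (\ref{eq:sinchar}), the functions $y_i=S_i^q$ are characteristics with the distinct speeds $q\lambda_i$. Because $y_i'/y_i=q\,S_i'/S_i$, each of $y_i,S_i$ has a closed form in terms of the other. So a closed form for $S_n$ in terms of $x,S_1,\dots,S_{n-1}$ would give one for $y_n$ over the field $k$ of Theorem~\ref{thm:indep}, which is impossible. The numbering of the $S_i$ is arbitrary.
\end{proof}

\begin{theorem}
\label{thm:double}
For $p,q>1$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The pair $(p,q)$ is one of the fourteen in Table~{\rm\ref{tab:1}}.
\item[{\rm(ii)}] The function $\sin_{p,q}2x$ is an algebraic function of $\sin_{p,q}x$.
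\item[{\rm(iii)}] The function $\sin_{p,q}2x$ has a closed form in terms of $x$ and $\sin_{p,q}x$.
\end{enumerate}
The same is true if the multiplier $2$ is replaced by any integer $m\ge2$.
\end{theorem}
\begin{proof}
If (i) holds then $q$ is rational, so (ii) follows from (\ref{eq:sinchar}) and Proposition~\ref{prop:exc}. It is clear that (ii) implies (iii). That (iii) implies (i) is the case $(\lambda_1,\lambda_2)=(1,m)$ of Theorem~\ref{thm:sines}.
\end{proof}

Note that $\cos_{p,q}x$ may appear in the closed form of (iii), as it is the derivative of $\sin_{p,q}x$.

\begin{corollary}
Let $p>1$ with $p\neq2$. Then for each $n\ge1$, the eigenfunction $\sin_p(n\pi_px)$ of the $p$-Laplacian has no closed form in terms of $x$ and the $n-1$ preceding eigenfunctions. The eigenfunctions are algebraically independent over $\CC(x)$.
\end{corollary}
\begin{proof}
The only pair in Table~\ref{tab:1} with $p=q$ is $(2,2)$. Apply Theorem~\ref{thm:sines} on the interval $0<x<1/(2n)$.
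\end{proof}

This is in sharp contrast to the case $p=2$, in which the eigenfunctions are expressed through $\sin\pi x$ and $\cos\pi x$ by Chebyshev polynomials.

\begin{corollary}
If $(p,q)$ is not in Table~{\rm\ref{tab:1}}, then $\sin_{p,q}$ has no addition formula. That is, on no open set is $\sin_{p,q}(x_1+x_2)$ given by a finite composition of analytic branches of algebraic, exponential, logarithmic, and elliptic functions, applied to $x_1,x_2$ and their generalized sines and cosines.
\end{corollary}
\begin{proof}
Restrict such a formula to a line $x_2=2x_1+c$ that meets the open set. The result is a closed form for $\sin_{p,q}(3x_1+c)$ in terms of $x_1$, $\sin_{p,q}x_1$, and $\sin_{p,q}(2x_1+c)$. This contradicts Theorem~\ref{thm:sines}.
\end{proof}

\begin{remark}
The generalized hyperbolic sine $\sinh_{p,q}$ is the inverse of $\int_0^y(1+\tau^q)^{-1/p}\,\dd\tau$. The function $-\sinh_{p,q}^q$ is a characteristic of speed $q$ for the same exponents, taking its values in $(-\infty,0)$ instead of $(0,1)$. So Theorem~\ref{thm:sines} remains valid, with the same proof, if any of the sines are replaced by hyperbolic sines.
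\end{remark}

Finally, the classification can be carried back to number triangles. Doubling $z$ in $G(t,z)$ multiplies the $n$'th row of the triangle by $2^n$. A double-angle formula is thus an identity that expresses the rescaled triangle through the original one.

\begin{theorem}
Let $0<r_0,r_1<1$ and $(g_0,g_1)\neq(0,0)$, and fix $t\in(0,1)$. Let $G(z)=G(t,z)$ be the generating function of the GKP triangle {\rm(\ref{eq:gkp})}. Then $G(2z)$ has a closed form in terms of $z$ and $G(z)$ if and only if the exponents are exceptional.
\end{theorem}
\begin{proof}
Let $y(z)=s(t,z)$ be the characteristic of Theorem~\ref{thm:maier}. By (\ref{eq:egf}),
\[
L:=\frac{G'}{G}=\frac{y'}{P(y)},\qquad\text{where}\qquad\frac1{P(s)}=\frac{g_0}{s}+\frac{g_1}{s-1}.
\]
So $G$ has a closed form in terms of $z$ and $y$. Conversely, (\ref{eq:ode}) gives $L'/L^2=(AP-P')(y)$. The rational function $AP-P'$ is not constant. For otherwise Lemma~\ref{lem:P} would make $w$ a constant multiple of $1/P$, whereas $w$ is not rational. Hence $y$ is algebraic over $\CC(G,G',G'')$.

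The same statements hold for $G(2z)$ and $y(2z)$. So $G(2z)$ has a closed form in terms of $z$ and $G(z)$ if and only if $y(2z)$ has one in terms of $z$ and $y(z)$. By Proposition~\ref{prop:exc} and Theorem~\ref{thm:indep}, this happens precisely when the exponents are exceptional.
\end{proof}

The first orbit in Table~\ref{tab:1} is the generalized secant--tangent case of \cite{Maier2023}. The other four are its elliptic counterparts.

\begin{thebibliography}{99}

\bibitem{Barbero2014}
J.~F. Barbero~G., J.~Salas, E.~J.~S. Villase\~nor, Bivariate generating functions for a class of linear recurrences: General structure, J.~Combin. Theory Ser.~A 125 (2014) 146--165.

\bibitem{Cox2005}
D.~A. Cox, J.~Shurman, Geometry and number theory on clovers, Amer. Math. Monthly 112 (2005) 682--704.

\bibitem{Dixon1890}
A.~C. Dixon, On the doubly periodic functions arising out of the curve $x^3+y^3-3\alpha xy=1$, Quart. J. Pure Appl. Math. 24 (1890) 167--233.

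\bibitem{Drabek99}
P.~Dr\'abek, R.~Man\'asevich, On the closed solution to some nonhomogeneous eigenvalue problems with $p$-Laplacian, Differential Integral Equations 12 (1999) 773--788.

\bibitem{Edmunds2012}
D.~E. Edmunds, P.~Gurka, J.~Lang, Properties of generalized trigonometric functions, J.~Approx. Theory 164 (2012) 47--56.

\bibitem{Graham94}
R.~L. Graham, D.~E. Knuth, O.~Patashnik, Concrete Mathematics, 2nd edn., Addison--Wesley, 1994.

\bibitem{Gross78}
B.~H. Gross, On the periods of abelian integrals and a formula of Chowla and Selberg, with an appendix by D.~E. Rohrlich, Invent. Math. 45 (1978) 193--211.

\bibitem{Hrushovski2003}
E.~Hrushovski, M.~Itai, On model complete differential fields, Trans. Amer. Math. Soc. 355 (2003) 4267--4296.

\bibitem{Kolchin53}
E.~R. Kolchin, Galois theory of differential fields, Amer. J. Math. 75 (1953) 753--824.

\bibitem{Lang2011}
J.~Lang, D.~E. Edmunds, Eigenvalues, Embeddings and Generalised Trigonometric Functions, Lecture Notes in Mathematics 2016, Springer, 2011.

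\bibitem{Lindqvist95}
P.~Lindqvist, Some remarkable sine and cosine functions, Ricerche Mat. 44 (1995) 269--290.

\bibitem{Maier2023}
R.~S. Maier, Triangular recurrences, generalized Eulerian numbers, and related number triangles, Adv. in Appl. Math. 146 (2023) 102485.

\bibitem{Miyakawa2021}
H.~Miyakawa, S.~Takeuchi, Applications of a duality between generalized trigonometric and hyperbolic functions, J.~Math. Anal. Appl. 502 (2021) 125241.

\bibitem{Miyakawa2022}
H.~Miyakawa, S.~Takeuchi, Applications of a duality between generalized trigonometric and hyperbolic functions II, J.~Math. Inequal. 16 (2022).

\bibitem{Noordman2022}
M.~P. Noordman, M.~van der Put, J.~Top, Autonomous first order differential equations, Trans. Amer. Math. Soc. 375 (2022) 1653--1670.

\bibitem{Ritt22}
J.~F. Ritt, Periodic functions with a multiplication theorem, Trans. Amer. Math. Soc. 23 (1922) 16--25.

\bibitem{Rosenlicht74}
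M.~Rosenlicht, The nonminimality of the differential closure, Pacific J. Math. 52 (1974) 529--537.

\bibitem{Salas2021}
J.~Salas, A.~D. Sokal, The Graham--Knuth--Patashnik recurrence: Symmetries and continued fractions, Electron. J.~Combin. 28(2) (2021) P2.18.

\bibitem{Sato2020}
S.~Sato, S.~Takeuchi, Two double-angle formulas of generalized trigonometric functions, J.~Approx. Theory 250 (2020) 105322.

\bibitem{Takeuchi2016}
S.~Takeuchi, Multiple-angle formulas of generalized trigonometric functions with two parameters, J.~Math. Anal. Appl. 444 (2016) 1000--1014.

\bibitem{Takeuchi2021}
S.~Takeuchi, Some double-angle formulas related to a generalized lemniscate function, Ramanujan J. 56 (2021) 753--761.

\bibitem{Wilf2004}
H.~S. Wilf, The method of characteristics, and ``Problem 89'' of Graham, Knuth and Patashnik, preprint, arXiv:math/0406620, 2004.

\end{thebibliography}

\end{document}
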